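\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{teormain}{Main Theorem}
\newtheorem*{teorA}{Theorem A}
\newtheorem*{teorB}{Theorem B}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\F{\mathcal{F}}
\def\Chat{\widehat{\mathbb{C}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Mating quadratic maps with the modular group by folding one tile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bullett and Lomonaco proved that each Bullett--Penrose correspondence $\F_a$ with connected limit set is a mating between the modular group and a rational map $z+1/z+A$. We give a simpler, self-contained proof. The modular group is recognised from one estimate in the hyperbolic metric. Its tessellation then provides coordinates in which the surgery producing the rational map is explicit: a translation on one region and a fold on one tile. No straightening theorem or combination theorem is used.
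\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sullivan's dictionary \cite{S} sets the iteration of rational maps beside the theory of Kleinian groups. Holomorphic correspondences, the multivalued maps $z\to w$ given by a polynomial relation between $z$ and $w$, include both kinds of system, and a single correspondence may display both kinds of behaviour. The first examples were found by Bullett and Penrose \cite{BP} in the family $\F_a$, $a\neq1$, given by
\begin{equation}\label{family}
\left(\frac{az+1}{z+1}\right)^2+\left(\frac{az+1}{z+1}\right)\left(\frac{aw-1}{w-1}\right)+\left(\frac{aw-1}{w-1}\right)^2=3 .
\end{equation}
For suitable $a$ the sphere splits into a limit set $\Lambda_{a,-}\cup\Lambda_{a,+}$, resembling two filled Julia sets joined at a point $P$, and a regular set $\Omega_a$, on which $\F_a$ resembles the generators
$$\alpha(\tau)=\tau+1,\qquad \beta(\tau)=\frac{\tau}{\tau+1}$$
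of $\Gamma=PSL(2,\Z)$ acting on the upper half-plane $\H$. Bullett and Ha\"issinsky \cite{BH} obtained many such matings with quadratic polynomials by pinching. Bullett and Lomonaco \cite{BL} then treated the entire connectedness locus $\mathcal C_\Gamma$, after replacing the polynomials by the maps $P_A(z)=z+1/z+A$.

\begin{defi}[\cite{BL}]
The correspondence $\F_a$ is a \emph{mating} between $P_A$ and $\Gamma$ if

(i) on $\Lambda_{a,-}$, its $2$-to-$1$ branch $f$ is hybrid equivalent to $P_A$, and

(ii) a conformal isomorphism $\H\to\Omega_a$ conjugates $\{\alpha,\beta\}$ to $\F_a$.
\end{defi}

Our purpose is to give a simpler proof of their theorem.

\begin{teormain}
If $a\in\mathcal C_\Gamma$, then $\F_a$ is a mating between $\Gamma$ and $P_A$ for some $A\in\C$.
\end{teormain}

In \cite{BL}, property (ii) comes from Bullett's combination theorem \cite{B} and a study of the quotient orbifold. Property (i) is proved independently of (ii), by a surgery which produces a parabolic-like map, followed by the second surgery contained in Lomonaco's straightening theorem \cite{L}. In \cite{BL3} the two surgeries are merged into one, which still requires dividing arcs and a quasiconformal interpolation between annuli; see \cite{LM} for a survey. Lee, Lyubich, Makarov and Mukherjee \cite{LLMM} straighten an antiholomorphic analogue of $\F_a$ by means of pinched polynomial-like maps. Bullett, Lomonaco, Lyubich and Mukherjee \cite{BLLM} go in the opposite direction, from rational maps to correspondences. They compare external maps derived from the group with a parabolic Blaschke product, using Warschawski's theorem or invariant arcs.

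We prove (ii) first and let it do most of the work for (i). The upper half-plane is a union of tiles, one for each cusp of $\Gamma$, and each tile is quasiconformally a half-plane. The two tiles which reach $P$ fit together to form a slit plane, on which $\alpha$ and $\beta$ become the same translation. One tile reaches the other preimage $S$ of $P$, and $\alpha$ and $\beta$ send the two halves of its boundary to the two sides of a slit. The fold $v\mapsto v^2/|v|$ has just this boundary behaviour, so it completes $f$ to a map of degree two of the sphere. There are no dividing arcs, no annuli to interpolate between, and no Fatou coordinates for $\F_a$. The parameter $a=7$, where $P$ has three petals, needs no separate argument.

Several ingredients are borrowed. The factorisation of $\F_a$ is from \cite{BP}. The facts about $f$ and its parabolic point in Section \ref{dynamics}, the use of a Riemann map to obtain rotations of orders two and three, and the idea of changing an angle at $S$ are from \cite{BL}; we prove what we need of them. Reading the external dynamics from the group is central to \cite{BLLM}, and our model is a version of the familiar `chessboard' decomposition of a parabolic basin into half-planes.

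Section \ref{prelim} lists the classical results we use and sets up coordinates on the tiles. Section \ref{dynamics} defines the limit sets and $\mathcal C_\Gamma$, and finds a sector at $P$ inside $\Omega_a$. In Section \ref{thma} we deduce:

\begin{teorA}
For $a\in\mathcal C_\Gamma$ there is a conformal isomorphism $\psi:\H\to\Omega_a$ such that $\F_a(\psi(\tau))=\{\psi(\alpha(\tau)),\psi(\beta(\tau))\}$ for all $\tau\in\H$.
\end{teorA}

In Section \ref{thmb} we carry out the surgery. Write $K_A$ for the filled Julia set of $P_A$.

\begin{teorB}
For $a\in\mathcal C_\Gamma$ there are $A\in\C$ and a quasiconformal homeomorphism $h$ of $\Chat$ such that $h(\Lambda_{a,-})=K_A$, $\bar\partial h=0$ almost everywhere on $\Lambda_{a,-}$, and $h\circ f=P_A\circ h$ on $\Lambda_{a,-}$ and on a neighbourhood of $\Lambda_{a,-}\setminus\{P,S\}$.
\end{teorB}

This is the meaning of hybrid equivalence in (i). As in \cite{BL,BLLM}, the conjugacy holds on a neighbourhood pinched at $P$ and $S$ (see also Remark \ref{sectors}). Theorems A and B together are the Main Theorem. In \cite{BL} the branch $f$ is also straightened when the limit set is disconnected. That case plays no part in the Main Theorem, and we do not treat it.

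\section{Preliminaries}\label{prelim}

\subsection{Classical results}

We use the following facts.

\begin{itemize}
\item[(F1)] (Koebe distortion.) If $\psi:\H\to\C$ is univalent, then $\psi(iy+1)-\psi(iy)\sim\psi'(iy)$ as $y\to+\infty$.

\item[(F2)] If two sequences in a hyperbolic domain of $\Chat$ remain a bounded hyperbolic distance apart, and one converges to a boundary point, then the other converges to the same point \cite[\S3]{M}.

\item[(F3)] A bi-Lipschitz embedding $\R\to\C$ extends to a quasiconformal homeomorphism of $\C$ \cite{T}.

\item[(F4)] Points and analytic arcs are removable for continuous $K$-quasiregular maps. If a quasiregular map $G:\Chat\to\Chat$ preserves a Beltrami form $\mu$ with $\|\mu\|_\infty<1$, then there is a quasiconformal homeomorphism $h$ with Beltrami form $\mu$, and $hGh^{-1}$ is rational \cite[Chapter 1]{BF}.

\item[(F5)] (Snail lemma.) Let $R$ be holomorphic near a fixed point $x$. If a path $c:[0,\infty)\to\Chat\setminus\{x\}$ tends to $x$ and satisfies $R(c(t))=c(t+1)$, then $x$ is attracting or has multiplier $1$ \cite[\S16]{M}.

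\item[(F6)] Let $R$ be a rational map of degree at least two with a fixed point of multiplier $1$. The points whose orbits tend to it without hitting it form disjoint open basins, one for each attracting direction. Each basin carries a holomorphic function $\Phi$ such that $\Phi\circ R=\Phi+1$, and $\Phi(x)=\Phi(y)$ if and only if $R^n(x)=R^n(y)$ for some $n\geq0$ \cite[\S10]{M}.
\end{itemize}

For $A\neq0$ the map $P_A$ has one basin at $\infty$, and $K_A$ is its complement. The map $P_0$ has two, the left and right half-planes, and $K_0$ is the closed left half-plane.

\subsection{Tiles for the modular group}\label{tiles}

Let $\sigma(\tau)=-1/\tau$ and $\rho(\tau)=-1/(\tau+1)$. Then
$$\alpha=\sigma\rho,\qquad \beta=\sigma\rho^{-1}=\alpha\rho=\sigma\alpha^{-1}\sigma .$$
Put $b(x)=\sqrt{1-\operatorname{dist}(x,\Z)^2}$. The set $H_\infty=\{x+iy:y\geq b(x)\}$ is the union of the integer translates of the usual closed fundamental domain of $\Gamma$. The \emph{tiles} $H_{\gamma(\infty)}=\gamma(H_\infty)$, $\gamma\in\Gamma$, are labelled by $\mathbb Q\cup\{\infty\}$ and form a locally finite tiling of $\H$. The edges of $H_\infty$ are the arcs $H_\infty\cap H_n$, $n\in\Z$, lying over $|x-n|\leq\frac12$. The imaginary axis is interior to $H_\infty\cup H_0$. Every other tile $H_r$ lies to its left if $r<0$, and to its right if $r>0$.

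The shear $\kappa(x+iy)=x+i(y-b(x))$ is a bi-Lipschitz map from $H_\infty$ onto the closed upper half-plane, and it commutes with $\alpha$. Define
$$u=\kappa\ \text{ on }H_\infty,\qquad u=-\kappa\circ\sigma\ \text{ on }H_0,\qquad v=\kappa\circ\rho+\tfrac12\ \text{ on }H_{-1}.$$
Thus $u$ maps $H_0$ onto the closed lower half-plane, and $v$ maps $H_{-1}$ onto the closed upper half-plane. On the edge $H_\infty\cap H_0$ both formulae give $u=\re\tau\in[-\frac12,\frac12]$. The relations above give
\begin{align}
u\circ\alpha&=u+1\ \text{ on }H_\infty, & u\circ\beta&=u+1\ \text{ on }H_0,\label{uu}\\
u\circ\alpha&=\tfrac12-v\ \text{ on }H_{-1}, & u\circ\beta&=\tfrac12+v\ \text{ on }H_{-1}.\label{uv}
\end{align}
The edge of $H_{-1}$ on which $v\in[n,n+1]$ is shared with the tile labelled $\rho^{-1}(n)=-1-1/n$.

\section{Dynamics of $\F_a$}\label{dynamics}

Let $Z=(az+1)/(z+1)$ and $Q(Z)=Z^3-3Z$. Let $\Cov$ be the symmetric correspondence $Z^2+ZW+W^2=3$, which sends a point to the other two points of its $Q$-fibre, counted with multiplicity. If $J$ is the involution $z\mapsto-z$, then (\ref{family}) says that
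$$\F_a=J\circ\Cov,\qquad \F_a^{-1}=\Cov\circ J .$$
Let $P$ and $S$ be the points $Z=1$ and $Z=-2$. Then $J(P)=P$, $\Cov(P)=\{P,S\}$ and $\Cov(S)=\{P\}$.

Near $P$ we use the coordinate $\zeta=1/z$, in which $P=\infty$ and $J(\zeta)=-\zeta$. As $P$ is a simple critical point of $Q$, the branch of $\Cov$ fixing $P$ is a local involution. So the branch $g$ of $\F_a$ fixing $P$ satisfies $JgJ=g^{-1}$. In terms of $x=1/(Z-1)$ and $y=1/(W-1)$, the equation of $\Cov$ is $x+y=\frac13-(x+y)^2/(3xy)$, and the local involution is $y=-x+\frac13+\frac1{27}x^{-2}+O(x^{-3})$. Since $\zeta=(a-1)x-1$, we obtain
\begin{equation}\label{germ}
g(\zeta)=\zeta+B\zeta^{1-p}+O(\zeta^{-p}),
\end{equation}
where $(p,B)=(1,(7-a)/3)$ if $a\neq7$, and $(p,B)=(3,-8)$ if $a=7$. Hence the function $\xi(\zeta)=\zeta^p/(pB)$ satisfies
\begin{equation}\label{xi}
\xi(g^{\pm1}(\zeta))=\xi(\zeta)\pm1+o(1)\qquad(\zeta\to\infty).
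\end{equation}
The attracting and repelling directions of $g$ are those in which $\xi$ is real.

A \emph{fundamental domain} for $J$ or $\Cov$ is a maximal open set disjoint from its image. A \emph{Klein combination pair} consists of Jordan domains $\Delta_{Cov}$ and $\Delta_J$, fundamental for $\Cov$ and $J$, whose union is $\Chat\setminus\{P\}$. By maximality $J$ exchanges the two sides of $\ell=\partial\Delta_J$, and so $P\in\ell$. The pair is \emph{transverse} if the two ends of $\ell$ tend to $\zeta=\infty$ in directions $\pm\nu$ with $\xi(\nu)\notin\R$.

\begin{defi}
Given a transverse Klein combination pair, set
$$\Lambda_{a,-}=\bigcap_{n\geq0}\F_a^{-n}(\overline\Delta_J),\qquad \Lambda_{a,+}=J(\Lambda_{a,-}),\qquad \Omega_a=\Chat\setminus(\Lambda_{a,-}\cup\Lambda_{a,+}).$$
The \emph{connectedness locus} $\mathcal C_\Gamma$ consists of the parameters having such a pair with $\Lambda_{a,-}$ connected.
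\end{defi}

These are the definitions of \cite{BL}. For $a\ne7$ our condition is transversality to the `parabolic axis' of that paper. For $a=7$ the standard pair used there has $\ell$ equal to the imaginary $\zeta$-axis, which satisfies our condition. It is shown in \cite{BL} that any Klein combination pair can be made transverse. We do not need this, since our argument applies to whichever pair places $a$ in $\mathcal C_\Gamma$.

From now on we fix $a\in\mathcal C_\Gamma$ and such a pair. We drop the subscript $a$, and write $\Lambda=\Lambda_-\cup\Lambda_+$.

\begin{prop}\label{basic}
\begin{enumerate}
\item[(a)] Each $x\in\F^{-1}(\overline\Delta_J)$ has exactly one image $f(x)$ in $\overline\Delta_J$. We have $P,S\in\Lambda_-\subset\Delta_J\cup\{P\}$, $f(\Lambda_-)\subset\Lambda_-$ and $\F^{-1}(\Lambda_-)=\Lambda_-$.
\item[(b)] Near $P$, both $\Lambda_-$ and $\Lambda_+$ are invariant under $g$ and $g^{-1}$.
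\item[(c)] The set $\Omega$ is a simply connected domain, invariant under $J$ and $\Cov$. It has an automorphism $\hat\rho$ of order three such that $\Cov=\{\hat\rho,\hat\rho^{-1}\}$ on $\Omega$.
\end{enumerate}
\end{prop}

The map $f$ is the $2$-to-$1$ branch referred to in the Introduction.

\begin{proof}
(a) Let $D=\Chat\setminus\Delta_J=J(\overline\Delta_J)$, so that $D\setminus\{P\}\subset\Delta_{Cov}$. We have $S\notin D$, for otherwise $\Cov(\Delta_{Cov})$ would contain a neighbourhood of $P$ and would meet $\Delta_{Cov}$. So the only pair of points of $D$ related by $\Cov$ is $(P,P)$. It follows that $Q$ is injective on $D$, that $D$ omits $Z=\infty$, and that
$$\F^{-1}(\overline\Delta_J)=\Cov(D)\subset\Delta_J\cup\{P\}.$$
Injectivity of $Q$ on $D$ makes $f$ single-valued. The compact sets $\F^{-n}(\overline\Delta_J)$ decrease, and $\Lambda_-$ is the set of points at which all iterates of $f$ are defined. This gives (a).

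(b) The germ $g^{-1}$ is a branch of $\F^{-1}$, so it preserves $\Lambda_-$. A point $x\in\Lambda_-$ near $P$ has the images $g(x)$ and a point near $J(S)\notin\overline\Delta_J$. Hence $g(x)=f(x)\in\Lambda_-$. For $\Lambda_+$, conjugate by $J$.

(c) By (a), $\Lambda_-=\Cov(\Lambda_+)$, so $\Lambda=Q^{-1}(Q(\Lambda_+))$. Thus $\Omega$ is invariant under $\Cov$, and it is clearly invariant under $J$.

The complement of the closed Jordan disc $Q(D)$ lies in a component $O'$ of $\Chat\setminus Q(\Lambda_+)$, and $O'$ contains $\infty$ and $Q(\ell\setminus\{P\})$. Every component of $O=Q^{-1}(O')$ maps onto $O'$, and $\infty$ has only one preimage. So $O$ is a single component of $\Omega$. It is invariant under $\Cov$ and contains $\overline\Delta_J\setminus\Cov(D)$. In particular it contains $\ell\setminus\{P\}$, whence $J(O)=O$. Any point of $\Omega$ is taken into $\overline\Delta_J\setminus\Cov(D)$ by applying $J$, if necessary, and then an iterate of $f$. Therefore $\Omega=O$.

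The domains $\Omega$ and $Q(\Omega)$ have connected complements, neither of them a point. Map each of them conformally to the unit disc, sending $Z=\infty$ to $0$. Then $Q$ becomes a Blaschke product of degree three with a triple zero at $0$. Its fibres are the orbits of a rotation of order three, and this rotation gives $\hat\rho$.
\end{proof}

Transversality enters through the next lemma.

\begin{lemma}\label{sector}
Let $\nu$ be the direction of either end of $\ell$. For $\epsilon$ small and $M$ large, the sector
$$\Sigma=\{\zeta:|\zeta|>M,\ |\arg(\zeta/\nu)|<\epsilon\}$$
is contained in $\Omega$. All the iterates $g^n$, $n\in\Z$, are defined on $\Sigma$, and $g^n(\zeta)\to P$ as $|\zeta|+|n|\to\infty$ with $\zeta\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\theta=\arg\xi(\nu)$, so $0<|\theta|<\pi$. Fix $\epsilon$ so small that $\xi(\Sigma)$ keeps a positive angle from the real axis. There is then $m>0$, independent of $M$, with $|\xi(\zeta)+n|\geq m(|\xi(\zeta)|+|n|)$ for $\zeta\in\Sigma$ and $n\in\Z$. Let $0<\delta<\frac12$. For large $M$, induction on $|n|$ using (\ref{xi}) shows that $\zeta_n=g^n(\zeta)$ is defined, with
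$$|\xi(\zeta_n)-\xi(\zeta)-n|\leq\delta m|n|\leq\delta|\xi(\zeta)+n|,\qquad |\xi(\zeta_n)|\geq\tfrac m2\,(|\xi(\zeta)|+|n|).$$
It remains to prove that $\zeta\in\Omega$.

Since $\zeta_{n+1}/\zeta_n$ is close to $1$, the number $p\arg(\zeta_n/\nu)$ stays within $\arcsin\delta$ of $\arg(\xi(\zeta)+n)-\theta$. The limits of the latter as $n\to\pm\infty$ are $-\theta$ and $\pi\operatorname{sign}(\theta)-\theta$, which have opposite signs and lie in $(-\pi,\pi)$. So if $\delta$ is small enough, the forward and backward orbits of $\zeta$ tend to infinity in the two sectors $\pm\{\delta<\arg(\,\cdot\,/\nu)<\pi-\delta\}$, one in each. Far out these sectors miss $\ell$, and they lie on opposite sides of $\ell$ because $J$ exchanges them. By Proposition \ref{basic}(a),(b), an orbit starting in $\Lambda_-$ or $\Lambda_+$ would remain on one side.
\end{proof}

\section{Proof of Theorem A}\label{thma}

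By Proposition \ref{basic}, $\F=\{J\hat\rho,J\hat\rho^{-1}\}$ on $\Omega$. On the connected open set $\Sigma$ the branch $g$ agrees with one of these two automorphisms, and we name $\hat\rho$ so that it is $J\hat\rho$. For each $n\in\Z$, the equality $g^n=(J\hat\rho)^n$ holds near any sufficiently distant point of the axis of $\Sigma$. So it holds throughout $\Sigma$.

\medskip
\noindent\textbf{Step 1: $J\hat\rho$ is parabolic.} Let $c:[0,\infty)\to\Sigma$ parametrise the end of $\ell$ in the direction $\nu$. The disc about $c(t)$ of radius $\frac{\epsilon}{2}|c(t)|$ lies in $\Sigma$ for large $t$, while $g(\zeta)-\zeta$ is bounded by (\ref{germ}). Hence, in the hyperbolic metric of $\Omega$,
\begin{equation}\label{displacement}
d_\Omega\big(c(t),J\hat\rho(c(t))\big)\to0\qquad(t\to\infty).
\end{equation}
The displacement of a hyperbolic isometry has a positive lower bound, and that of an elliptic isometry tends to infinity at the boundary. Also $J\hat\rho$ is not the identity, since $J$ and $\hat\rho$ have different orders. So $J\hat\rho$ is parabolic.

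\medskip
\noindent\textbf{Step 2: normalisation.} A suitable conformal isomorphism $\psi:\H\to\Omega$ turns $J\hat\rho$ into $\tau+1$ or $\tau-1$. Passing to the other end of $\ell$ replaces $J\hat\rho$ by $J(J\hat\rho)^{-1}J$ and so reverses the sign. We may therefore assume that $J\hat\rho$ becomes $\tau+1$.

The elliptic involution $\psi^{-1}J\psi$ does not fix $\infty$, so after a real translation it is $-s/\tau$ for some $s>0$. Then $\psi^{-1}\hat\rho\psi$ is $-s/(\tau+1)$, whose normalised trace has square $1/s$. Its order is three, so $s=1$. Thus $J$ and $\hat\rho$ become $\sigma$ and $\rho$, and $\F$ becomes $\{\alpha,\beta\}$. \qed

\section{Proof of Theorem B}\label{thmb}

\subsection{The map $\psi$ at the cusps}

We keep $\psi$, $\Sigma$ and $c$ from the previous section, and regard $\psi$ as taking values in the $\zeta$-plane. Write $T_r=\psi(H_r)$, and put $\tau(t)=\psi^{-1}(c(t))$. By (\ref{displacement}), $\im\tau(t)\to\infty$.

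\begin{prop}\label{cusps}
\begin{enumerate}
\item[(a)] As $\tau$ tends to $r$ within $H_r$, the point $\psi(\tau)$ tends to $P$ if $r=\infty$ or $r=0$, and to $S$ if $r=-1$.
\item[(b)] The map $\lambda(t)=\psi(u^{-1}(it))$, $t\in\R$, which parametrises $\psi(i\R_+)$, extends to a quasiconformal homeomorphism of $\C$.
\item[(c)] The Jordan curve $\ell_0=\psi(i\R_+)\cup\{P\}$ bounds the domain
$$N=\psi(\{\re\tau>0\})\cup(\Lambda_+\setminus\{P\}).$$
\end{enumerate}
\end{prop}

\begin{proof}
(a) Every $\tau\in H_\infty$ is within a bounded hyperbolic distance of a point $\tau(t)+n$ with $n\in\Z$: match the imaginary parts if $\im\tau\geq\im\tau(0)$, and take $t=0$ otherwise. If $\tau\to\infty$ then $t+|n|\to\infty$, so $\psi(\tau(t)+n)=g^n(c(t))\to P$ by Lemma \ref{sector}. By (F2), $\psi(\tau)\to P$. Applying $J$ gives the case $r=0$.

Finally, $\psi(\tau)$, $\psi(\rho\tau)$ and $\psi(\rho^{-1}\tau)$ form a fibre of $Q$, so their $Z$-coordinates add up to zero. As $\tau\to\infty$ in $H_\infty$ the first two tend to $1$, and so the third tends to $-2$. This is the case $r=-1$.

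(b) We have $\lambda(t)=\psi(i(1+t))$ for $t\geq0$, and $\lambda(-t)=-\lambda(t)$. So $\lambda$ is an injective $C^1$ curve with nowhere vanishing derivative. For large $y$, (a) shows that $\psi(iy+1)$ is the image of $\psi(iy)$ which is near $P$, namely $g(\psi(iy))$. By (F1) and (\ref{germ}), $\psi'(iy)\sim B\psi(iy)^{1-p}$, that is, $(\psi^p)'(iy)\to pB$. Integrating, we find $C\neq0$ such that
$$\lambda(t)\sim Ct^{1/p},\qquad \lambda'(t)\sim\frac Cp\,t^{1/p-1}\qquad(t\to+\infty).$$
Let $\chi(s)=s(1+|s|)^{p-1}$, a quasiconformal radial stretch of $\C$. On $\R$ the derivative of $\lambda\circ\chi$ tends to $C$ at both ends. The difference quotients of $\lambda\circ\chi$ therefore tend to $C$ when either argument tends to infinity. They are continuous and never zero, so $\lambda\circ\chi$ is bi-Lipschitz on $\R$. Extend it by (F3) and compose with $\chi^{-1}$.

(c) Let $x,y\in\Lambda\setminus\{P\}$, and choose a branch on $\H$ of
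$$\log\frac{\psi(\tau)-x}{\psi(\tau)-y}.$$
By (a) it has a limit at $\infty$ within $H_\infty$ and a limit at $0$ within $H_0$. Both $\ell$ and $\ell_0$ consist of $P$ and the $\psi$-image of an arc running from the first of these cusps to the second, within the respective tiles near its ends. By the winding number criterion, each curve separates $x$ from $y$ exactly when the two limits differ.

Thus $\ell_0$, like $\ell$, has $\Lambda_-\setminus\{P\}$ on one side and $\Lambda_+\setminus\{P\}$ on the other. It also separates $\psi(\{\re\tau<0\})$ from $\psi(\{\re\tau>0\})$. By (a), the point $S\in\Lambda_-$ is on the same side as the first of these sets.
\end{proof}

\subsection{The surgery}

\noindent\textbf{Step 1: a petal.} Let $\Pi=\C\setminus(-\infty,-\frac12]$, and let $\Pi^*$ be $\Pi$ with the two sides of the slit attached, joined at $-\frac12$. The coordinate $u$ identifies the part of $H_\infty\cup H_0$ where $\re\tau\leq0$ with the part of $\Pi^*$ where $\re u\leq0$. The upper side of the slit belongs to $H_\infty$ and the lower side to $H_0$. Set
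$$k=\psi\circ u^{-1}\qquad\text{on }\Pi^*\cap\{\re u\leq0\}.$$
By Proposition \ref{cusps}(b),(c), the values of $k$ on the imaginary axis extend to a quasiconformal map from the right half-plane onto $N$. This defines $k$ on $\Pi^*$, and $k$ is quasiconformal on $\Pi$. Put $E=k(\Pi)$. By Proposition \ref{cusps}(a), setting $k(\infty)=P$ gives a homeomorphism from $\Pi^*\cup\{\infty\}$ onto $\overline E$.

The complement of $E$ is the compact set
$$Y=\Lambda_-\cup\bigcup_{r<0}T_r .$$
The maps $\alpha^{-1}$ and $\beta^{-1}$ take the negative rationals onto the rationals in $(-\infty,-1)$ and in $(-1,0)$ respectively. Therefore
$$Y'=\F^{-1}(Y)=\Lambda_-\cup\bigcup_{r<0,\ r\neq-1}T_r .$$
So the sphere is covered by three compact sets: $Y'$, $\overline E$ and $T_{-1}\cup\{S\}$. They overlap only at $P$, at $S$, and along edges of tiles.

\medskip
\noindent\textbf{Step 2: a quasiregular map.} The fold
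$$q(v)=\frac12-\frac{v^2}{|v|}$$
maps $\H$ quasiconformally onto $\Pi+1=\C\setminus(-\infty,\frac12]$, and extends continuously to a map from the closed upper half-plane to $\Pi^*$. For real $v\geq0$ it equals $\frac12-v$, approached from below. For real $v\leq0$ it equals $\frac12+v$, approached from above. Define
$$
G=\begin{cases}
f&\text{on }\Lambda_-,\\
\psi\alpha\psi^{-1}&\text{on }T_r,\quad r<-1,\\
\psi\beta\psi^{-1}&\text{on }T_r,\quad -1<r<0,\\
k\circ(k^{-1}+1)&\text{on }\overline E,\\
k\circ q\circ v\circ\psi^{-1}&\text{on }T_{-1}.
\end{cases}
$$

The first three lines say that, for $x\in Y'$, $G(x)$ is the unique point of $\F(x)$ in $Y$. So $G|_{Y'}$ has closed graph and is continuous. Being a continuous branch of an algebraic function, it is holomorphic in the interior of $Y'$. This interior contains $\Lambda_-\setminus\{P,S\}$. Near that set $G$ takes values in $\Delta_J$, so there $G=f$.

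The fourth line gives $G(P)=P$, and the fifth tends to $P$ at $S$, in agreement with $f$. We now check the edges.

\begin{itemize}
\item Along the edges which $H_\infty$ shares with $H_{-n}$, and those which $H_0$ shares with $H_{-1/n}$, $n\geq2$, we have $u+1<0$. By (\ref{uu}), the fourth line agrees there with the second and the third respectively.

\item On the half of $\partial H_{-1}$ where $v\geq0$, we have $q\circ v=u\circ\alpha$ by (\ref{uv}). For $v\leq1$ the adjacent tile is $H_\infty$, where $u\circ\alpha=u+1$, so the fifth line agrees with the fourth. For $v\geq1$ the adjacent tiles have labels less than $-1$, and $u\circ\alpha<0$, so the fifth line agrees with the second.

\item On the half where $v\leq0$, we have $q\circ v=u\circ\beta$. In the same way, the fifth line agrees with the fourth for $v\geq-1$, where the adjacent tile is $H_0$, and with the third for $v\leq-1$.
\end{itemize}

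Hence $G$ is continuous on $\Chat$. Away from $P$ and $S$ the edges concerned form a locally finite family of analytic arcs, so $G$ is quasiregular by (F4). A point of $k(\Pi+1)$ has exactly two preimages, one in $E$ and one in the interior of $T_{-1}$. So $G$ has degree two.

\medskip
\noindent\textbf{Step 3: an invariant structure.} On labels $r=-m/n$, the second and third lines act by subtracting the smaller of $m,n$ from the larger. By Euclid's algorithm, each $T_r$ with $r<0$ is carried conformally onto $T_{-1}$ by an iterate of $G$. One more step takes it into $k(\Pi^*)$, and its interior into $E$. Every orbit in $k(\Pi^*)$ enters $E$, while $G(\Lambda_-)\subset\Lambda_-$. Consequently
\begin{equation}\label{basin}
\bigcup_{n\geq0}G^{-n}(E)=\Chat\setminus\Lambda_- .
\end{equation}

On $E$ let $\mu$ be the Beltrami form of $k^{-1}$. It is $G$-invariant, since $k^{-1}Gk$ is a translation. Pull it back by $G$ to $T_{-1}$, and from there by the conformal iterates just described to the other tiles $T_r$, $r<0$. Put $\mu=0$ on $\Lambda_-$. Then $\mu$ is $G$-invariant and $\|\mu\|_\infty<1$.

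By (F4) there is a quasiconformal homeomorphism $h$ such that $R=hGh^{-1}$ is a quadratic rational map. By construction, $h\circ k$ is conformal on $\Pi$, $\bar\partial h=0$ almost everywhere on $\Lambda_-$, and $h\circ f=R\circ h$ on $\Lambda_-$ and near $\Lambda_-\setminus\{P,S\}$.

\medskip
\noindent\textbf{Step 4: identification of $R$.} The fixed point $h(P)$ is not attracting, because the points $k(i-n)$ tend to $P$ while $G^n(k(i-n))=k(i)$ for all $n\geq0$. By (F5), applied to the path $t\mapsto h(k(t))$, its multiplier is $1$. Normalise $h$ so that $h(P)=\infty$ and $h(S)=0$. Then $R(z)=z+A+A'/z$ with $A'\neq0$, and after rescaling $R=P_A$.

All orbits in the connected set $h(E)$ tend to $\infty$ without hitting it, so $h(E)$ lies in a single basin $\mathcal A$. Let $\Phi$ be as in (F6). The holomorphic function $\Phi\circ h\circ k$ on $\Pi$ commutes with translation by $1$, and it is injective because $R$ is injective on the forward invariant set $h(E)$. The functional equation extends it to an injective entire function, which is therefore onto.

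Thus for each $x\in\mathcal A$ there is $n\geq0$ with $\Phi(R^n(x))\in\Phi(h(E))$, and by (F6) the orbit of $x$ meets $h(E)$. Now (\ref{basin}) gives $\mathcal A=h(\Chat\setminus\Lambda_-)$. If $A=0$, replace $h$ by $-h$ if necessary, so that $\mathcal A$ is the right half-plane. In all cases $h(\Lambda_-)=K_A$. This proves Theorem B, and with it the Main Theorem. \qed

\begin{remark}\label{sectors}
The conjugacy also holds on sectors at the two pinching points. At $P$, the map $G$ is a branch of $\F$ on all of $k(\{\re u\leq-1\})$, by (\ref{uu}). At $S$, we may replace $q$ by $te^{i\theta}\mapsto\frac12-te^{i\Theta(\theta)}$, where $\Theta:[0,\pi]\to[0,2\pi]$ is an increasing piecewise linear homeomorphism with slope $1$ near both ends. The proof is unchanged. By (\ref{uv}), $G$ is then a branch of $\F$ near $S$ on two sectors of $T_{-1}$ adjacent to its boundary.
\end{remark}

\begin{thebibliography}{BLLM}

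\bibitem[BF]{BF} B. Branner and N. Fagella, \emph{Quasiconformal Surgery in Holomorphic Dynamics}, Cambridge University Press, 2014.

\bibitem[B]{B} S. Bullett, A combination theorem for covering correspondences and an application to mating polynomial maps with Kleinian groups, \emph{Conform. Geom. Dyn.} 4 (2000), 75--96.

\bibitem[BH]{BH} S. Bullett and P. Ha\"issinsky, Pinching holomorphic correspondences, \emph{Conform. Geom. Dyn.} 11 (2007), 65--89.

\bibitem[BL]{BL} S. Bullett and L. Lomonaco, Mating quadratic maps with the modular group II, \emph{Invent. Math.} 220 (2020), 185--210; arXiv:1611.05257.

\bibitem[BL3]{BL3} S. Bullett and L. Lomonaco, Mating quadratic maps with the modular group III: the modular Mandelbrot set, \emph{Adv. Math.} (2024); arXiv:2010.04273.

\bibitem[BLLM]{BLLM} S. Bullett, L. Lomonaco, M. Lyubich and S. Mukherjee, Mating parabolic rational maps with Hecke groups, arXiv:2407.14780.

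\bibitem[BP]{BP} S. Bullett and C. Penrose, Mating quadratic maps with the modular group, \emph{Invent. Math.} 115 (1994), 483--511.

\bibitem[LLMM]{LLMM} S.-Y. Lee, M. Lyubich, N. Makarov and S. Mukherjee, Schwarz reflections and anti-holomorphic correspondences, \emph{Adv. Math.} 385 (2021); arXiv:1907.09107.

\bibitem[L]{L} L. Lomonaco, Parabolic-like mappings, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 2171--2197.

\bibitem[LM]{LM} L. Lomonaco and S. Mukherjee, Algebraic correspondences and Schwarz reflections: where rational dynamics meets Kleinian groups, arXiv:2511.08408.

\bibitem[M]{M} J. Milnor, \emph{Dynamics in One Complex Variable}, third edition, Princeton University Press, 2006.

\bibitem[S]{S} D. Sullivan, Quasiconformal homeomorphisms and dynamics I, \emph{Ann. of Math.} 122 (1985), 401--418.

\bibitem[T]{T} P. Tukia, Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 6 (1981), 89--94.

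\end{thebibliography}
\end{document}
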